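# Knot signatures and left-orderable cyclic branched covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** After proving Riley's conjecture for 2-bridge knots, Gordon asked whether the cyclic branched covers of a knot with nonzero signature have left-orderable fundamental group in all large degrees. Dunfield and Rasmussen proved this for small knots. We prove it for every prime knot whose Alexander polynomial has no root of multiplicity at least four on the unit circle, for every prime knot whose signature is not divisible by 4, and for every prime alternating knot. We also give criteria for individual covers. For example, for any prime knot, the n-fold cover has left-orderable fundamental group if the Alexander polynomial takes both signs at primitive n-th roots of unity. One degenerate case of Gordon's question remains open.

## 1. Introduction

Let $K\subset S^3$ be a knot with group $\Gamma$, meridian $\mu$ and $n$-fold cyclic branched cover $\Sigma_n(K)$. We call a 3-manifold *orderable* if its fundamental group is left-orderable.

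Normalize the Alexander polynomial by $\Delta_K(z)=\Delta_K(z^{-1})$ and $\Delta_K(1)=1$, so that it is real on the unit circle $S^1$. The Levine–Tristram signature $\sigma_K:S^1\to\mathbb Z$ vanishes near $1$ and is locally constant away from the roots of $\Delta_K$. Its *jump* at a root is the difference of its one-sided limits. If $\sigma(K)=\sigma_K(-1)$ is nonzero, then some jump is nonzero.

Gordon [Go] proved that if $K$ is a 2-bridge knot with $\sigma(K)\neq0$, then $\Sigma_n(K)$ is orderable for all large $n$. He asked whether "2-bridge" can be dropped [Go, Question 1.3]. One must assume that $K$ is prime, because no cyclic branched cover of a knot with a figure-eight summand is orderable [GL].

### Previous results

* Hu [Hu] had treated 2-bridge knots with $\det K\equiv3\pmod 4$.
* Dunfield and Rasmussen [DR] answered the question for *small* knots, those with no closed essential surface in their exterior. They need only a nonzero jump of $\sigma_K$, and their bounds are explicit. Smallness supplies the compactness needed to count $SL_2(\mathbb R)$ representations.
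* Boyer, Gordon and Hu proved that all the $\Sigma_n(K)$ are orderable for prime satellite knots [BGH1], and for knots whose complement has a pseudo-Anosov flow with non-meridional degeneracy locus [BGH2]. They also showed that no alternating knot has such a flow.
* Liu [Liu], extending [FK], showed for any knot that a root of $\Delta_K$ of odd multiplicity on $S^1$ gives a continuous family of irreducible $SL_2(\mathbb R)$ representations. This statement allows the trace of the meridian to be constant along the family, so it does not yield orderability of all large covers.

### New results

Say that $K$ has the *meridian property* if every closed essential surface in its exterior contains a loop freely homotopic to $\mu$. Small knots have it vacuously. So do prime alternating knots [Me], prime almost alternating knots [Ad], and algebraically alternating knots, which include all Montesinos knots [Oz].

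**Theorem A.** *Let $K$ be a prime knot such that $\sigma_K$ has a nonzero jump. Then $\Sigma_n(K)$ is orderable for all large $n$ if any one of the following holds.*

1. *$\Delta_K$ has a root of odd multiplicity on $S^1$. This holds if $\sigma(K)\not\equiv0\pmod4$.*
2. *At some root of multiplicity $m$, the jump of $\sigma_K$ is $\pm2m$.*
3. *$K$ has the meridian property.*

*In particular, the conclusion holds whenever $\Delta_K$ has no root of multiplicity at least $4$ on $S^1$.*

Cases 1 and 2 assume nothing about the topology of the exterior beyond primeness. The next theorem concerns individual covers.

**Theorem B.** *Let $K$ be a prime knot and $n\ge2$. Then $\Sigma_n(K)$ is orderable in each of the following cases.*

1. *For some $d\mid n$, $\Delta_K$ takes both signs on the primitive $d$-th roots of unity.*
2. *$K$ has the meridian property, and $\sigma_K$ is not constant on the $n$-th roots of unity other than $1$.*
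3. *$K$ is alternating, and $\sigma_K(\zeta)\ne\sigma(K)$ for some $n$-th root of unity $\zeta\neq1$.*

For example, if $K$ is any prime knot with the Alexander polynomial of the trefoil, then $\Sigma_n(K)$ is orderable for all $n\geq6$. This is sharp for the trefoil. Section 7 contains this example, an orderability criterion that uses only $|H_1(\Sigma_n(K))|$, and an application to the L-space conjecture.

Both theorems come from existence results for representations. Write each $\omega\in S^1\setminus\{1\}$ as $e^{2i\alpha}$ with $0<\alpha<\pi$. Let $\mathrm{Ell}(K)$ be the set of such $\omega$ for which there is a nonabelian $\rho:\Gamma\to SL_2(\mathbb R)$ with $\operatorname{tr}\rho(\mu)=2\cos\alpha$. Such a $\rho$ is irreducible over $\mathbb C$.

Twisting by the sign character shows that $\mathrm{Ell}(K)$ is invariant under complex conjugation. It is semialgebraic, so it is a finite union of points and arcs.

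**Theorem C.** *Let $K$ be any knot, and let $\omega_1,\omega_2\in S^1\setminus\{1\}$ not be roots of $\Delta_K$.*

1. *If $\omega_1,\omega_2$ are Galois conjugate algebraic numbers and $\Delta_K(\omega_1)\Delta_K(\omega_2)<0$, then one of them lies in $\mathrm{Ell}(K)$.*
2. *If $K$ has the meridian property and $\sigma_K(\omega_1)\neq\sigma_K(\omega_2)$, then one of them lies in $\mathrm{Ell}(K)$.*
3. *If $\sigma_K$ has a nonzero jump, then $\mathrm{Ell}(K)\neq\emptyset$.*
4. *If $\sigma_K$ jumps by $\pm 2m$ at a root of multiplicity $m$, then $\mathrm{Ell}(K)$ contains an arc.*

Part 3 removes the smallness hypothesis from [DR, Corollary 1.5].

**What remains open.** We do not settle Gordon's question completely. By Theorem A and [BGH1], a prime counterexample would have to be hyperbolic, contain a closed essential surface with no meridional loop, and satisfy $\Delta_K\geq0$ on $S^1$. Moreover, every nonzero jump would have to occur at a root of even multiplicity $m\geq4$ and have absolute value less than $2m$.

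**Method.** As in [FK] and [DR], we join $SU(2)$ to $SL_2(\mathbb R)$ through the Euclidean group. We do this using Lin's presentation of $\Gamma$ [Lin], in a model defined over $\mathbb Q$. The number of $SU(2)$ representations changes with the signature, as Herald [He] and Heusener–Kroll [HK] showed.

The main new point is that the parity of the total real count is invariant under Galois conjugation of $\omega$. This lets us compare two values of $\omega$ with no compactness in between. Liu [Liu] uses a related, local comparison of real and complex counts modulo 2.

## 2. The equations

### 2.1. The knot group

Assume that $K$ is nontrivial. Seifert's algorithm gives a Seifert surface $S$ such that the exterior cut along $S$ is a handlebody $W$. Let $N=2g(S)$. Choose a base point on $\partial S$ and a basis $y_1,\dots,y_N$ of $\pi_1S$ in which the boundary is
$$c(y)=[y_1,y_2]\cdots[y_{N-1},y_N].$$

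Choose a basis $x_1,\dots,x_N$ of $\pi_1W$ whose homology classes are Alexander dual to the $y_j$. Join the base points of the two copies of $S$ in $\partial W$ by a meridional arc. The two push-offs of $y_j$ are then words $a_j(x)$ and $b_j(x)$, and
$$\Gamma=\langle x_1,\dots,x_N,\mu\mid \mu a_j\mu^{-1}=b_j\rangle .$$
This presentation has the following properties.

* $c(a)=c(b)$ in the free group $\pi_1W$, since the two boundary curves cobound an annulus.
* The exponent-sum matrices of $a$ and $b$ are $V$ and $V^T$, where $V$ is a Seifert matrix. The matrix $J=V-V^T$ is, up to sign, the standard block symplectic matrix. In particular $J^2=-1$.
* Each $x_j$ lies in $[\Gamma,\Gamma]$.
* $\Gamma$ is generated by $\mu$ and the $b_j$, since $\pi_1\partial W\to\pi_1W$ is onto.

For $\omega=e^{2i\alpha}$ define the Hermitian matrix
$$H_\alpha=-i\,(e^{i\alpha}V-e^{-i\alpha}V^T).$$
Then $\omega V-V^T=ie^{i\alpha}H_\alpha$ and $(1-\omega)V+(1-\bar\omega)V^T=2\sin\alpha\,H_\alpha$. So $H_\alpha$ has signature $\sigma_K(\omega)$ and determinant $(-1)^{N/2}\Delta_K(\omega)$. Away from the roots of $\Delta_K$ it follows that
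$$\operatorname{sign}\Delta_K(\omega)=(-1)^{\sigma_K(\omega)/2}.\tag{1}$$

If $H_\alpha q=0$, then $(1-\omega)Vq=Jq$, and hence
$$iJ(\omega Vq)=\frac{e^{i\alpha}}{2\sin\alpha}\,q .\tag{2}$$

By Rellich's theorem, the eigenvalues and eigenvectors of $H_\alpha$ can be chosen analytic in $\alpha$. At a root of multiplicity $m$, the orders of vanishing of the eigenvalues add up to $m$. So the jump is congruent to $2m$ modulo $4$ and has absolute value at most $2m$.

If the jump is $\pm2m$, then exactly $m$ eigenvalues vanish, all to first order and with derivatives of the same sign. In that case $\ker H_\alpha$ has dimension $m$, and the Hermitian form $\partial_\alpha H_\alpha$ is definite on it.

### 2.2. A family of groups

For $t\in\mathbb R$ let
$$G_t=\left\{[p,q]=\begin{pmatrix}p&q\\-t\bar q&\bar p\end{pmatrix}:\ |p|^2+t|q|^2=1\right\}.$$
The group operations are
$$[p,q][p',q']=[pp'-tq\bar q',\ pq'+q\bar p'],\qquad [p,q]^{-1}=[\bar p,-q].\tag{3}$$

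Here $G_1=SU(2)$, and $G_{-1}=SU(1,1)$ is conjugate to $SL_2(\mathbb R)$. For $z\in\mathbb C^*$, the map $[p,q]\mapsto[p,zq]$ is an isomorphism $G_t\to G_{t/|z|^2}$. Conjugation by $[e^{i\alpha},0]$ is the map $R_\alpha[p,q]=[p,\omega q]$.

Write a point of $G_t^N$ as $x=(p,q)\in\mathbb C^N\times\mathbb C^N$, and put
$$A=R_\alpha a(x),\qquad B=b(x).$$
Both lie in $G_t^N$. The equation $A=B$ says that $x$, together with $\mu\mapsto[e^{i\alpha},0]$, defines a representation $\Gamma\to G_t$. This representation is abelian if and only if $q=0$, and then $x=1$.

If $t=0$, the upper left entry is a homomorphism to $U(1)$, so every solution has $p=\mathbf 1=(1,\dots,1)$. For this $p$ we have $A=(\mathbf 1,\omega Vq)$ and $B=(\mathbf 1,V^Tq)$. Thus
$$\text{for }t=0:\qquad A=B\iff p=\mathbf 1\ \text{ and }\ H_\alpha q=0.\tag{4}$$

### 2.3. One equation is redundant

For $y\in\mathbb C^{2N}$ let $\ell(t,y)$ be the upper left entry of $c(y)$, computed as a polynomial using (3). At $t=0$ it is real, and it equals $1$ on $G_0^N$. Hence
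$$\ell=\ell'+it\,\ell'',$$
where $\ell',\ell''$ are polynomials with rational coefficients in $t$ and the real coordinates of $y$. Both are invariant under every $R_\alpha$. Expanding (3) to first order in $t$ gives
$$\ell''\big(0,(\mathbf 1,u)\big)=2\sum_j\operatorname{Im}(\bar u_{2j-1}u_{2j})=\pm\langle u,iJu\rangle .\tag{5}$$

Since $c(A)=R_\alpha c(B)$, for all $(\alpha,t,x)$ we have
$$\ell'(t,A)=\ell'(t,B),\qquad \ell''(t,A)=\ell''(t,B).\tag{6}$$
At $t=0$ the second identity follows by continuity.

Let $\xi=\ell'\,d\ell''-\ell''\,d\ell'$, where the differentials are taken with $t$ fixed.

**Lemma 2.1.** *If $A=B$ and $q\ne0$, then $\xi$ is nonzero on $T_AG_t^N$. If moreover $t=0$ and $|q|=1$, then $\xi(0,e^{i\alpha}q)=\pm1/\sin\alpha$, with the sign in (5).*

*Proof.* For $t=0$ we have $\xi=d\ell''$ on $G_0^N$. The formula follows from (4), (5) and (2).

Suppose $t\neq0$. Since $c(A)=R_\alpha c(A)$, the matrix $c(A)$ is diagonal. A tangent vector at $A$ is a cocycle $v$ on the free group on the $y_j$, with values in the Lie algebra of $G_t$, where $y_j$ acts by conjugation by $A_j$. The corresponding derivative of $c$ is $v(c)\,c(A)$. Putting $\mathbf i=[i,0]$, we get
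$$t\,\xi(v)=\operatorname{Im}(\bar\ell\,d\ell(v))=-\tfrac12\operatorname{tr}(v(c)\,\mathbf i).$$

Suppose this vanishes for every $v$. If $v(y_j)=0$ for $j>2$, then
$$v(c)=(1-y_1y_2y_1^{-1})\,v(y_1)+(y_1-[y_1,y_2])\,v(y_2).$$
The trace form is nondegenerate and invariant. So $y_1y_2y_1^{-1}$ fixes $\mathbf i$, and $y_1^{-1}\mathbf i=[y_1,y_2]^{-1}\mathbf i=y_2\mathbf i$. Thus $y_1y_2$ also fixes $\mathbf i$, and hence so do $y_1$ and $y_2$.

Repeating this with each successive commutator shows that every $A_j$ is diagonal. Since $\mu$ and the $b_j$ generate $\Gamma$, the representation is diagonal. This contradicts $q\neq0$. ∎

## 3. Counting solutions

Let $U(1)$ act by scalar multiplication on $q$, and define
$$X=\{(t,x):x=(p,q)\in G_t^N,\ |q|=1\}/U(1).$$
The function $|q|^2$ has nonzero derivative along the scaling $(t,p,q)\mapsto(t/r^2,p,rq)$, and $U(1)$ acts freely. So $X$ is an oriented manifold of dimension $3N-1$.

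Let $X_+$, $X_0$ and $X_-$ be the subsets where $t\geq0$, $t=0$ and $t\le0$. Then $X_+$ and $X_-$ are manifolds with common boundary
$$X_0=U(1)^N\times\mathbb{CP}^{N-1}.$$
The manifold $X_+$ is compact, since there $|p_j|\le1$ and $t\le N$.

Let $Z\subset(0,\pi)\times X$ be the closed set where $A=B$, and let $Z_\alpha\subset X$ be its fiber over $\alpha$. Then $\omega\in\mathrm{Ell}(K)$ if and only if $Z_\alpha$ has a point with $t<0$. By (4), $Z_\alpha$ meets $X_0$ only if $\Delta_K(\omega)=0$.

By equivariance, $A$ and $B$ are sections of the Euclidean vector bundle $\mathcal F$ with fiber $\mathbb C^N\oplus\mathbb C^N$ associated to the $U(1)$ action with weights $0$ and $1$. Define
$$E=\ker\big(\xi|_{T_AG_t^N}\big)\subset\mathcal F.$$
This is the common kernel of $N+1$ real linear forms on $\mathcal F$: the differentials at $A$ of the equations of $G_t^N$, and $\xi$. By Lemma 2.1 these forms are independent on an open set containing $Z$. On that set $E$ is an oriented vector bundle of rank $3N-1$. Let $s$ be the orthogonal projection of $A-B$ to $E$.

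**Lemma 3.1.** *Locally near $Z$, we have $s=A-B+O(|A-B|^2)$. In particular, $s$ has no other zeros in some neighborhood of $Z$.*

*Proof.* Near a point of $Z$, the equations of $G_t^N$ together with the ratio $[\ell':\ell'']$ define a submersion from a neighborhood of $A$ in $\mathbb C^{2N}$ to $\mathbb R^N\times\mathbb{RP}^1$. It depends smoothly on $t$, and its differential at $A$ has kernel $E$. By (6), it takes the same value at $A$ and $B$. Taylor's formula shows that the component of $A-B$ normal to $E$ is $O(|A-B|^2)$. ∎

Let $Y\subset(0,\pi)\times X$ be an oriented hypersurface such that $Y\cap Z$ is compact and disjoint from $\partial Y$. Let $e(Y)$ be the Euler number of $s|_Y$ along $Y\cap Z$. This is the signed number of zeros near $Y\cap Z$ of a small generic perturbation of $s$.

Fix $\alpha_1<\alpha_2$ such that the numbers $\omega_j=e^{2i\alpha_j}$ are not roots of $\Delta_K$, and put $I=[\alpha_1,\alpha_2]$.

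**Lemma 3.2.** $e(I\times X_0)=\pm\frac12\big(\sigma_K(\omega_2)-\sigma_K(\omega_1)\big)$.

*Proof.* Near the zero set (4), write $p=(e^{i\beta_j})$ with $\beta\in\mathbb R^N$ small. Let $(iq)^\perp$ be the real orthogonal complement of $iq$ in $\mathbb C^N$, and let $\operatorname{pr}$ be the projection onto it. Define
$$\Pi:\mathcal F\to\mathbb R^N\oplus(iq)^\perp,\qquad \Pi(v,w)=\big(\operatorname{Im}v,\ \operatorname{pr}(-ie^{-i\alpha}w)\big).$$

At a zero, $T_AG_0^N=i\mathbb R^N\oplus\mathbb C^N$. On this space $\Pi$ is onto, with kernel spanned by $(0,e^{i\alpha}q)$. By Lemma 2.1, $\xi$ is nonzero on this vector and has the same sign at all zeros. So $\Pi|_E$ is an isomorphism near the zero set, and it either preserves orientation everywhere or reverses it everywhere.

By Lemma 3.1, the linear homotopy from $\Pi s$ to $\Pi(A-B)$ creates no new zeros nearby. Moreover,
$$\Pi(A-B)=\big(J\beta+O(|\beta|^2),\ H_\alpha q+O(|\beta|)\big).$$
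A second linear homotopy removes the error terms without changing the zero set. So, up to sign, $e(I\times X_0)$ is the relative Euler number of the section $H_\alpha q$ of $(iq)^\perp$ over $I\times\mathbb{CP}^{N-1}$.

This number is defined for any path of Hermitian matrices with invertible endpoints. It depends only on the endpoints, since the space of Hermitian matrices is convex. Invertible Hermitian matrices of a given signature form a connected set. We may therefore use a path that is invertible except on segments of the form $\operatorname{diag}(\tau,D)$, where $D$ is fixed and invertible and $\tau$ crosses $0$.

Each such segment has one zero, at $\tau=0$ and $[q]=[1:0:\dots:0]$. In the chart $[1:q']$, the linearization there is $(\tau,q')\mapsto(\tau,Dq')$. The map $D$ is complex linear, so it preserves orientation. Up to a fixed sign, the zero therefore counts $+1$ when the signature increases by $2$, and $-1$ when it decreases by $2$. ∎

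Put $h_\pm(\alpha_j)=e(\{\alpha_j\}\times X_\pm)$ when this is defined. The number $h_+(\alpha_j)$ is always defined.

**Proposition 3.3.** *We have*
$$|h_+(\alpha_2)-h_+(\alpha_1)|=\tfrac12|\sigma_K(\omega_2)-\sigma_K(\omega_1)|.$$
*If $Z\cap(I\times X_-)$ is compact, the same formula holds for $h_-$.*

*Proof.* In each case $Z\cap(I\times X_\pm)$ is compact and misses the corners. After a small perturbation of $s$, it becomes a compact oriented 1-manifold. The signed number of its boundary points is zero. These points lie on $\{\alpha_1,\alpha_2\}\times X_\pm$ and on $I\times X_0$. Now apply Lemma 3.2. ∎

## 4. Galois invariance of parity

**Lemma 4.1.** *Let $k$ be a field with two embeddings in $\mathbb R$. Let $Y$ be a smooth affine variety of pure dimension $d$, let $s$ be a section of a vector bundle $E$ of rank $d$ on $Y$, and let $Z\subset Y$ be a closed subvariety, all defined over $k$. Suppose that, for each of the two embeddings, $Z(\mathbb R)$ is a compact open subset of the real zero set of $s$. Then the mod 2 Euler number of $s$ along $Z(\mathbb R)$ is the same for both embeddings.*

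*Proof.* Choose sections $\eta_1,\dots,\eta_r$ over $k$ that generate $E$. The variety
$$\Big\{(y,v)\in Y\times\mathbb A^r: s(y)=\sum v_j\eta_j(y)\Big\}$$
is smooth of dimension $r$. By generic smoothness, its projection to $\mathbb A^r$ is étale over a nonempty Zariski open set, possibly with empty fibers. Choose $v\in k^r$ in this set and put $\eta=\sum v_j\eta_j$.

There is then a cofinite open set $T\subset\mathbb A^1\setminus\{0\}$, defined over $k$, such that $s-\varepsilon\eta$ has only nondegenerate zeros for $\varepsilon\in T$. Thus
$$C=\{(y,\varepsilon)\in Y\times T:s(y)=\varepsilon\eta(y)\}$$
is a smooth curve over $k$, possibly empty or disconnected. Let $\bar C$ be its smooth completion.

Let $\mathcal P$ be the finite set of geometric points $P\in\bar C$ such that $\varepsilon(P)=0$, the affine coordinates of $y$ have no pole at $P$, and $y(P)\in Z$. The integer
$$\delta=\sum_{P\in\mathcal P}\operatorname{ord}_P(\varepsilon)$$
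does not depend on an embedding of $k$. We show that both Euler numbers are congruent to $\delta$.

Fix one of the embeddings. Choose a compact neighborhood $O$ of $Z(\mathbb R)$ in $Y(\mathbb R)$ containing no other zeros of $s$. For small $\varepsilon>0$, the Euler number is the number, modulo 2, of points of $C(\mathbb R)$ over $\varepsilon$ with $y\in O$.

Let $P\in\bar C(\mathbb R)$ be a limit of such points as $\varepsilon\to0$. The coordinates of $y$ stay bounded along a sequence tending to $P$, so they have no pole there. Also $y(P)\in O$ is a zero of $s$, so $P\in\mathcal P$. Conversely, all real points near a real point of $\mathcal P$ have $y\in O$. Since $\bar C(\mathbb R)$ is compact, the points being counted are exactly the real points over $\varepsilon$ near the real points of $\mathcal P$.

A real point $P\in\mathcal P$ contributes one if $\operatorname{ord}_P(\varepsilon)$ is odd, and zero or two if it is even. The nonreal points of $\mathcal P$ occur in conjugate pairs with equal orders. So the count is congruent to $\delta$. ∎

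**Proof of Theorem C(1).** We first check that the construction of Section 3 is algebraic. Putting $Q=qq^*$ identifies $X$ with
$$\{(t,p,Q): Q=Q^*=Q^2,\ \operatorname{tr}Q=1,\ |p_j|^2+tQ_{jj}=1\}.$$
In real coordinates, this is the real locus of an affine variety over $\mathbb Q$, and all its real points are nonsingular. The map $(v,w)\mapsto(v,wq^*)$ identifies $\mathcal F$ with the algebraic bundle $\{(v,M):MQ=M\}$.

The sections $A,B$ and the $N+1$ forms defining $E$ are equivariant polynomial expressions. They are therefore algebraic over $\mathbb Q(\operatorname{Re}\omega,\operatorname{Im}\omega)$, and are given by formulas independent of $\omega$. The same holds for $E$ and $s$ where the Gram determinant of these forms is nonzero.

Let $Y$ be the affine open set on which both this Gram determinant and the sum of squares of the Jacobian minors that detect smoothness of $X$ are nonzero. Then $Y$ is smooth, and $Y(\mathbb R)$ contains $Z_\alpha$ by Lemma 2.1.

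Let $k=\mathbb Q(\operatorname{Re}\omega_1,\operatorname{Im}\omega_1)\subset\mathbb R$. Some embedding $\mathbb Q(\omega_1,i)\to\mathbb C$ sends $\omega_1$ to $\omega_2$. Because $\bar\omega_j=\omega_j^{-1}$, it sends $(\operatorname{Re}\omega_1,\operatorname{Im}\omega_1)$ to $(\operatorname{Re}\omega_2,\pm\operatorname{Im}\omega_2)$. Replacing $\omega_2$ by $\bar\omega_2$ if necessary, we obtain two real embeddings of $k$ under which our equations become those for $\omega_1$ and for $\omega_2$.

Suppose that neither $\omega_j$ lies in $\mathrm{Ell}(K)$. Then both sets $Z_{\alpha_j}$ lie in $X_+$, so they are compact. Lemmas 3.1 and 4.1 give
$$h_+(\alpha_1)\equiv h_+(\alpha_2)\pmod 2.$$
But $\frac12(\sigma_K(\omega_2)-\sigma_K(\omega_1))$ is odd by (1). This contradicts Proposition 3.3. ∎

## 5. The meridian property

**Lemma 5.1.** *If $K$ has the meridian property, then $Z\cap(I\times X_-)$ is compact for every compact interval $I\subset(0,\pi)$.*

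*Proof.* Suppose not. Since $|p_j|^2\le1+|t|$, the function $t$ must be unbounded on this set. Rescale from $G_t$ to $G_{-1}$ and conjugate into $SL_2(\mathbb R)$. We find that the semialgebraic set of representations $\Gamma\to SL_2(\mathbb R)$ sending $\mu$ to a rotation matrix with angle in $I$ is unbounded.

The curve selection lemma at infinity gives a representation
$$\rho:\Gamma\to SL_2\big(\mathbb R((\varepsilon))\big)$$
with two properties. Some matrix entry has a pole. The matrix $\rho(\mu)$ has no pole, and modulo $\varepsilon$ it is a rotation with angle in $I$.

Thus $\Gamma$ acts without inversions on the Bruhat–Tits tree of $SL_2(\mathbb R((\varepsilon)))$. The standard vertex $v_0$ has stabilizer $SL_2(\mathbb R[[\varepsilon]])$ and link $\mathbb P^1(\mathbb R)$. A rotation with angle in $(0,\pi)$ has no real eigenline. So $\mu$ fixes $v_0$ and no adjacent vertex. Fixed sets in trees are connected, so $v_0$ is the only fixed point of $\mu$.

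It follows that the peripheral subgroup fixes $v_0$. Since some entry has a pole, $\Gamma$ has no fixed vertex.

By [CS, Proposition 2.3.1], an action with no fixed vertex, in which the peripheral subgroup fixes a vertex, yields a closed essential surface whose fundamental group fixes an edge. By the meridian property, a conjugate of $\mu$ fixes an edge. This is a contradiction. ∎

**Proof of Theorem C(2) and C(3).** For (2), suppose that neither $\omega_j$ lies in $\mathrm{Ell}(K)$. Then $h_-(\alpha_1)=h_-(\alpha_2)=0$. Lemma 5.1 and Proposition 3.3 give $\sigma_K(\omega_1)=\sigma_K(\omega_2)$.

For (3), suppose that $\mathrm{Ell}(K)$ is empty. Then $Z\cap(I\times X_-)$ lies in $I\times X_0$, so it is compact for every $I$. The same argument shows that every jump of $\sigma_K$ is zero. ∎

## 6. Jumps of maximal size

We now prove Theorem C(4). Suppose that $\sigma_K$ jumps by $\pm2m$ at a root $\omega_0=e^{2i\alpha_0}$ of multiplicity $m$. Put $U=\ker H_{\alpha_0}$ and $\tau=\alpha-\alpha_0$. By Section 2.1, $\dim_{\mathbb C}U=m$, and the compression $\dot H$ of $\partial_\alpha H_\alpha|_{\alpha_0}$ to $U$ is definite.

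Assume that $\mathrm{Ell}(K)$ contains no arc, so that it is finite. We will show that the $SU(2)$ solutions at $\alpha_0$ form a manifold near the abelian solution, and that this contradicts compactness.

### Step 1. Reduction to $U$

Let $G=G_t$ with $t=\pm1$. Use exponential coordinates near $1\in G^N$, with Lie algebra $\mathbb R^N\oplus\mathbb C^N$. In Steps 1–3, $A-B$ denotes the difference in these coordinates. Its linearization at $x=0$ is
$$(\beta,q)\mapsto(J\beta,\ ie^{i\alpha}H_\alpha q).$$
At $\alpha_0$ this map has kernel $U$ and image $U^\perp$, the orthogonal complement in $\mathbb R^N\oplus\mathbb C^N$.

By the implicit function theorem, the condition $A-B\in U$ defines an analytic graph
$$x(\tau,u)=u+w(\tau,u),\qquad u\in U,\quad w(\tau,u)\in U^\perp,$$
with $w(\tau,0)=0$ and $\partial_uw(0,0)=0$. Let $\kappa(\tau,u)\in U$ be the value of $A-B$ on this graph. The nearby solutions are the zeros of $\kappa$, and the nonabelian ones are those with $u\neq0$. Also
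$$\kappa(\tau,u)=ie^{i\alpha_0}\tau\dot Hu+O(\tau^2|u|+|u|^2).\tag{7}$$

### Step 2. A potential

We construct the standard symplectic form near $1\in G^N$, using a device of Ševera [Še]. Consider pairs $(f,\theta)$ consisting of a $G$-valued map and a 2-form on a given manifold. They form a group under
$$(f,\theta)(f',\theta')=\big(ff',\ \theta+\theta'+\tfrac12\operatorname{tr}(f^{-1}df\wedge df'\,f'^{-1})\big).$$
This is a central extension of the group of maps. By the Polyakov–Wiegmann identity, the pairs with $d\theta=f^*\chi$ form a subgroup, where $\chi$ is a suitable multiple of the Cartan 3-form.

Evaluate the word $c$ on lifts of the coordinate maps $y_j:G^N\to G$, and call the result $(c,\Omega')$. Since $c$ is a product of commutators, the result does not depend on the lifts. The identity $c(a)=c(b)$ therefore gives $a^*\Omega'=b^*\Omega'$.

Let $\varpi$ be a conjugation-invariant analytic primitive of $\chi$ near $1$, given by the Poincaré lemma. Using the lifts $(y_j,y_j^*\varpi)$ shows that $d\Omega'=c^*\chi$. Hence $\Omega=\Omega'-c^*\varpi$ is closed, analytic and conjugation-invariant, and
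$$a^*\Omega=b^*\Omega.$$
At the identity, $\Omega=\sum_j\operatorname{tr}(dy_{2j-1}\wedge dy_{2j})$. On the summand $\mathbb C^N$ this is the form $\pm2\operatorname{Re}\langle\cdot,J\,\cdot\rangle$.

Fix $\tau$, and regard $A$ and $B$ as functions of $u$ by Step 1. Put $y_r=B+r(A-B)$ and
$$\eta=\int_0^1\Omega_{y_r}(\kappa,\ d_uy_r)\,dr .$$
The homotopy formula gives $d_u\eta=A^*\Omega-B^*\Omega=0$. So $\eta=d_uF$ for an analytic function $F(\tau,u)$ with $F(\tau,0)=0$.

By construction, $d_uF(\dot u)=M_{\tau,u}(\kappa,\dot u)$ for an analytic family $M$ of real bilinear forms on $U$. At the origin, $d_uy_r(\dot u)=\omega_0V\dot u$. So (2) gives
$$M_{0,0}(\kappa,\dot u)=C\operatorname{Re}\langle\kappa,\ ie^{i\alpha_0}\dot u\rangle$$
for a nonzero real constant $C$. This form is nondegenerate. Hence, near the origin, $d_uF=0$ if and only if $\kappa=0$.

By (7) and the definiteness of $\dot H$, we may change the sign of $F$ and the Euclidean norm on $U$ so that
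$$F(\tau,u)=\tau|u|^2+O(\tau^2|u|^2+|u|^3).\tag{8}$$

### Step 3. Every small $u$ is a solution at $\tau=0$

This is a form of the Böhme–Marino bifurcation argument [Bö]. Take $G=SU(1,1)$. Since $\mathrm{Ell}(K)$ is finite, every solution near the origin with $u\ne0$ has $\tau=0$.

Write $u=r\nu$ with $|\nu|=1$. By (8), $r^{-1}\partial_rF$ is analytic in $(\tau,r,\nu)$ and equals $2\tau+O(\tau^2+|r|)$. So the equation $\partial_rF=0$ has a unique small solution $\tau=T(u)$, which is analytic in $(r,\nu)$ and vanishes at $r=0$. Put
$$\varphi(u)=\partial_\tau F(T(u),u),\qquad f(u)=F(T(u),u)-T(u)\varphi(u).$$

The function $\varphi/r^2$ is analytic in $(r,\nu)$ and equals $1$ at $r=0$. So the small positive level sets of $\varphi$ are spheres transverse to the rays, and they fill a punctured neighborhood of $0$. Moreover,
$$df=d_uF-T\,d\varphi .$$

Let $u$ be a critical point of the restriction of $f$ to one of these spheres. Then $d_uF(T(u),u)$ vanishes both along the sphere and along the ray. So $(T(u),u)$ is a solution, and therefore $T(u)=0$. Thus $u$ is a critical point of $F(0,\cdot)$, and $f(u)=F(0,u)$. An analytic function is locally constant on its critical set, so $f(u)=0$.

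The maximum and minimum of $f$ on each small sphere are therefore zero. Hence every point of the sphere is critical, and $\kappa(0,u)=0$ for all small $u$.

Step 1 can also be carried out holomorphically for $SL_2(\mathbb C)$. The complexifications of $U$ and $U^\perp$ in $\mathfrak{sl}_2(\mathbb C)^N$ are the same for $t=1$ and $t=-1$. For instance, the complexification of $U$ consists of the off-diagonal tuples with upper entries in $U$ and lower entries in $\bar U$.

The holomorphic map $\kappa(0,\cdot)$ vanishes on one real form, so it vanishes identically. Hence $\kappa(0,\cdot)=0$ for $SU(2)$ as well.

### Step 4. The contradiction

Consider the compact real algebraic set
$$\mathcal R=\{x\in SU(2)^N:R_{\alpha_0}a(x)=b(x)\}.$$
By Step 3, near $1$ it is a manifold of dimension $2m$ with tangent space $U$. The involution $(p,q)\mapsto(p,-q)$ preserves $\mathcal R$. Its only fixed point is $1$, since $q\ne0$ elsewhere on $\mathcal R$.

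Let $\mathcal R'\subset\mathcal R$ be the Zariski closure of a small invariant semialgebraic neighborhood of $1$. It is compact, invariant and of dimension $2m$. Choose a generic real linear map $L:\mathbb C^N\to\mathbb R^{2m-1}$, and put
$$\mathcal C=\{(p,q)\in\mathcal R':Lq=0\}.$$

Since $q\neq0$ away from $1$, a dimension count gives $\dim\mathcal C\le1$. Since $L|_U$ is onto, near $1$ the set $\mathcal C$ is a smooth arc, and the involution exchanges its two halves.

A real algebraic curve has an even number of half-branches at every point [BCR, §9.5]. The quotient of $\mathcal C$ by the involution is thus a finite graph with exactly one vertex of odd valence, namely the image of $1$. This is impossible, and Theorem C(4) follows. ∎

## 7. Orderability

We use two known facts about a prime knot $K$.

* If there is a nonabelian $\rho:\Gamma\to SL_2(\mathbb R)$ with $\rho(\mu^n)=\pm I$, then $\Sigma_n(K)$ is orderable [Hu, Theorem 3.1]; see also [BGW]. This applies whenever $\mathrm{Ell}(K)$ contains an $n$-th root of unity.
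* If $\Delta_K$ vanishes at an $n$-th root of unity, then $\Sigma_n(K)$ is irreducible with positive first Betti number, and so it is orderable [BRW, Theorem 1.1].

**Proof of Theorem B.** By the second fact, we may assume that no $n$-th root of unity is a root of $\Delta_K$. Part 1 follows from Theorem C(1), since the primitive $d$-th roots of unity are Galois conjugate. Part 2 follows from Theorem C(2).

For part 3, the double branched cover of an alternating knot is not orderable [BGW]. So $-1\notin\mathrm{Ell}(K)$. Since $\Delta_K(-1)\ne0$, Theorem C(2) applies to the pair $\zeta,-1$ and gives $\zeta\in\mathrm{Ell}(K)$. ∎

**Proof of Theorem A.** In case 1, the open subsets $\{\Delta_K>0\}$ and $\{\Delta_K<0\}$ of $S^1$ are both nonempty. By (1), this happens if $\sigma(K)\not\equiv0\pmod 4$. The primitive $n$-th roots of unity become equidistributed as $n\to\infty$. So Theorem B(1) applies for all $n$ beyond a bound depending only on $\Delta_K$.

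In case 2, $\mathrm{Ell}(K)$ contains an arc by Theorem C(4), and hence an $n$-th root of unity for every large $n$. In case 3, Theorem B(2) applies for every large $n$.

For the last assertion, consider a nonzero jump at a root of multiplicity $m\le3$. If $m$ is odd, case 1 applies. If $m=2$, the jump is $\pm4$ by Section 2.1, and case 2 applies. ∎

**Example 7.1.** Let $K$ be prime with $\Delta_K(e^{i\theta})=2\cos\theta-1$. For $n\ge7$, this is positive at $\theta=2\pi/n$. It is negative at a primitive $n$-th root of unity nearest to $-1$. For $n=6$ it vanishes at $2\pi/6$. So $\Sigma_n(K)$ is orderable for all $n\ge6$. For the trefoil, the covers with $n\le5$ have finite fundamental group.

**Corollary 7.2.** *Let $K$ be a prime knot and $n\equiv1\pmod4$ a prime number. If $\sqrt{|H_1(\Sigma_n(K))|}\equiv-1\pmod n$, then $\Sigma_n(K)$ is orderable.*

*Proof.* Let $\zeta=e^{2\pi i/n}$ and $r=\prod_{j=1}^{(n-1)/2}\Delta_K(\zeta^j)$. This is a rational integer, and $r^2=|H_1(\Sigma_n(K))|$ by Fox's formula. Reducing modulo $1-\zeta$ gives $r\equiv1\pmod n$, so the hypothesis forces $r<0$. The number of factors is even, so both signs occur among them. Apply Theorem B(1). ∎

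**Corollary 7.3.** *Let $K$ be a prime special alternating knot, and suppose that $\Delta_K(e^{i\theta})=0$ for some $\theta\in[2\pi/n,\pi]$. Then $\Sigma_n(K)$ is orderable and is not an L-space. Thus the conjecture of [BGW] holds for these manifolds.*

*Proof.* Up to mirror image, $K$ is strongly quasipositive, and it satisfies $|\sigma(K)|=\deg\Delta_K$, where the degree is the span; see [BBG]. By [BBG, Theorem 1.1], if the $n$-fold cover of a strongly quasipositive knot is an L-space, then every root of $\Delta_K$ has the form $e^{i\theta}$ with $|\theta|<2\pi/n$. So $\Sigma_n(K)$ is not an L-space.

For orderability, we may assume that $\zeta=e^{2\pi i/n}$ is not a root of $\Delta_K$. Each jump has absolute value at most twice the multiplicity of the root, and at least one root on the upper semicircle lies beyond $\zeta$. Hence $|\sigma_K(\zeta)|<\deg\Delta_K=|\sigma(K)|$. Apply Theorem B(3). ∎
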